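\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cng}{\mathrm{cong}}
\newcommand{\E}{\mathbb{E}}

\title{Online Scheduling on Related and Unrelated Machines\\ to Maximize Throughput}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with deadlines arrive over time and are to be scheduled on $m$ machines, with preemption but without migration, so that as many as possible finish on time. Constant competitive ratios are known for one machine and for identical machines. For machines that differ, the known guarantees require every job to have slack. We remove this assumption and determine the randomized competitive ratio up to constant factors. It is $\Theta(1)$ on related machines and $\Theta(\sqrt m)$ on unrelated machines. If all finite processing times lie between $1$ and $k$ and the number of machines is arbitrary, the ratio on unrelated machines is $\Theta(\log k/\log\log k)$.
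\end{abstract}

\section{Introduction}

An overloaded system with deadlines has to choose which requests to give up. If it has several servers or outgoing links, it must also choose where to serve the others. The second choice is hardest for an urgent request, which has to be placed at once and cannot recover from a bad placement.

In scheduling terms, there are $m$ machines, and job $j$ becomes known at its release time $r_j$, together with its deadline $d_j$ and its processing time $p_{ij}\in(0,\infty]$ on each machine $i$. A job may be interrupted and resumed, but all of its processing must take place on one machine. The objective is the number of jobs completed by their deadlines. In general the machines are called \emph{unrelated}. They are \emph{related} if $p_{ij}=p_j/s_i$ for given speeds $s_i$, and we speak of \emph{restricted assignment} if $p_{ij}\in\{p_j,\infty\}$. In three-field notation the general problem is $R|\text{online-}r_j;\text{pmtn}|\sum(1-U_j)$, without migration.

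D\"urr, Je\.z and Nguyen~\cite{DJN} study a single machine with processing times at most $k$, and ask how much randomization helps. For unit weights on one machine it helps as much as it can: the deterministic ratio grows with $k$~\cite{BHS}, while the randomized ratio is constant~\cite{KP03}. It took about twenty years to extend the constant ratio to identical machines~\cite{MPSZ}. We determine how much of it survives when the machines differ.

\subsection{Our results}

All bounds are for randomized algorithms against an oblivious adversary, whose schedule is also non-migratory. Randomization cannot be avoided, since the deterministic ratio is unbounded already for $m=1$.
\begin{itemize}
\item On related machines there is an $O(1)$-competitive algorithm, for any number of machines and any speeds (Theorem~\ref{thm:related}).
\item On unrelated machines the competitive ratio is $\Theta(\sqrt m)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The lower bound holds even if all jobs have the same deadline.
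\item On unrelated machines with finite processing times in $[1,k]$, the ratio as a function of $k$ is $\Theta(\log k/\log\log k)$ (Theorems~\ref{thm:kupper} and~\ref{thm:klower}). The lower bound holds even for restricted assignment with integer parameters and tight jobs, that is, $d_j=r_j+p_j$.
\end{itemize}
To our knowledge, no upper bound for related or unrelated machines had been published without a slack assumption, and no super-constant randomized lower bound was known. Using only one machine, chosen at random, gives ratio $O(m)$.

The three upper bounds share one tool. It is an additive measure of congestion that describes, up to constant factors, how many urgent jobs fit on a machine.

\subsection{Related work}

\begin{description}
\item[One machine] For unit weights and processing times at most $k$, the deterministic ratio lies between $\Omega(\log k/\log\log k)$ and $O(\log k)$~\cite{BHS,KP03,DJN}. Kalyanasundaram and Pruhs~\cite{KP03} give a randomized $O(1)$-competitive algorithm. With arbitrary weights the deterministic ratio is $\Theta(k/\log k)$~\cite{DJN}, and randomization does not make it constant~\cite{CI}.
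\item[Identical machines] Moseley, Pruhs, Stein and Zhou~\cite{MPSZ} give a deterministic $O(1)$-competitive algorithm with migration for every $m\ge2$. They identify the choice of a machine for jobs of small laxity as the main obstacle.
\item[Unrelated machines, with slack] Suppose that $d_j-r_j\ge(1+\varepsilon)p_{ij}$ whenever $p_{ij}$ is finite. Eberle, Megow and Schewior~\cite{EMS} obtain ratio $O(1/\varepsilon)$ in our model, and Eberle~\cite{E} extends this to weighted jobs. These bounds diverge as $\varepsilon\to0$.
\item[Fixed starting times] Epstein, Je\.z, Sgall and van Stee~\cite{EJSS} consider related machines on which a job must start at its release time and cannot be resumed. For unit weights they prove that the deterministic ratio is $m$. This is the closest earlier lower bound that we know of.
\end{description}
On identical machines, migration changes the optimum only by a constant factor~\cite{KP01}. This fails on related machines. With speeds $2,1,\dots,1$ and $m$ jobs of size $1+1/m$ in the window $[0,1]$, rotating the jobs completes all of them, while without migration only one can be completed. This is why the adversary does not migrate either. The offline benefit of migration is studied in~\cite{KK}.

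Several ingredients have precedents. Treating jobs of large laxity, disjoint jobs and nested jobs separately goes back to~\cite{KP03,MPSZ}. Our congestion and its greedy use are modelled on a technique from wireless scheduling~\cite{K}. Selecting a random class of lengths is standard in interval scheduling~\cite{LT}. The adversary of Theorem~\ref{thm:klower} withdraws machines one at a time, as in the lower bound for online matching~\cite{KVV}.

\section{Preliminaries}

The \emph{window} of job $j$ is the closed interval $W_j=[r_j,d_j]$, and its length is $D_j=d_j-r_j$. The \emph{laxity} of $j$ on machine $i$ is $\ell_{ij}=D_j-p_{ij}$. For a set $S$ of jobs, $\opt_i(S)$ is the largest number of jobs of $S$ that machine $i$ alone can complete. An algorithm is $R$-competitive if on every instance its expected gain is at least $1/R$ times the optimum. We use two published results.

\begin{fact}[\cite{KP03}]\label{fact:KP}
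There is a randomized $O(1)$-competitive algorithm for one machine.
\end{fact}

\begin{fact}[\cite{EMS}, with $\varepsilon=1$]\label{fact:EMS}
There is an $O(1)$-competitive algorithm for unrelated machines on instances in which every finite $p_{ij}$ is at most $D_j/2$.
\end{fact}

Call a pair $(i,j)$ \emph{snug} if $D_j/2<p_{ij}\le D_j$. Throughout the upper bounds we fix an optimal schedule. We let $O_i$ be the set of jobs $j$ that it completes on machine $i$ and for which $(i,j)$ is snug, and we let $O=\bigcup_iO_i$.

A \emph{dispatcher} is an online rule, possibly randomized, that sends each job at its release time to at most one machine. If $S_i$ is the set sent to machine $i$, the \emph{value} of the dispatcher is $\E\sum_i\opt_i(S_i)$.

\begin{lemma}\label{lem:reduce}
If a dispatcher has value at least $|O|/R$ on every instance, where $R\ge1$, then there is an $O(R)$-competitive algorithm.
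\end{lemma}
\begin{proof}
Toss a coin. On heads, treat every $p_{ij}>D_j/2$ as infinite and apply Fact~\ref{fact:EMS}. This gains a constant fraction of the number of optimal jobs outside $O$. On tails, run the dispatcher, and run an independent copy of the algorithm of Fact~\ref{fact:KP} on each machine. The sets $S_i$ do not depend on the random choices of these copies, so the expected gain is $\Omega(|O|/R)$.
\end{proof}

Order the jobs by window length, breaking ties arbitrarily, and write $j\prec u$ if $j$ comes first. We will often use the following observation: if $j\prec u$ and the two windows meet, then $W_u$ contains an endpoint of $W_j$.

Suppose that each job $u$ of a set $S$ has been given an \emph{allowance} $a_u\ge0$, which will serve as a lower bound on its laxity. The \emph{congestion} of $S$ at a job $j$ is
\[
\cng(S,j)=\sum_{u\in S:\ j\prec u,\ W_u\cap W_j\ne\emptyset}\min\{1,\,D_j/a_u\},
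\]
where $D_j/0=\infty$. It measures how much of the allowances of longer jobs would be consumed by running $j$. We call $S$ \emph{$K$-sparse} if $\cng(S,j)\le K$ for all $j\in S$. Subsets of a $K$-sparse set are $K$-sparse. The next two lemmas show that sparsity and feasibility agree up to constant factors.

\begin{lemma}\label{lem:necessary}
For every machine $i$, time $t$ and $x>0$ the following hold.
\begin{enumerate}
\item[(a)] At most $7$ jobs $u\in O_i$ satisfy $t\in W_u$ and $x\le D_u<2x$.
\item[(b)] The sum of $\min\{1,x/\ell_{iu}\}$ over all $u\in O_i$ with $t\in W_u$ and $D_u\ge x$ is at most $46$.
\item[(c)] With allowances $a_u=\ell_{iu}$, we have $\cng(O_i,j)\le92$ for every job $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The jobs in (a) are processed within an interval of length $4x$, and each takes more than $x/2$. This proves (a).

For (b), we first claim that for any $y>0$ at most two jobs $u\in O_i$ satisfy $t\in W_u$, $D_u\ge y$ and $\ell_{iu}\le y/4$. Suppose that there are three. Their windows share a point, so we can name them $u,v,w$ with $W_w\subseteq W_u\cup W_v$. Feasibility gives $p_{iu}+p_{iv}+p_{iw}\le D_u+D_v$. Hence $p_{iw}\le\ell_{iu}+\ell_{iv}\le y/2$, contrary to $p_{iw}>D_w/2$.

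For an integer $q\ge0$, let $n_q$ be the number of jobs in the sum with $\ell_{iu}\le2^qx$. By the claim, at most two of them have $D_u\ge2^{q+2}x$. By (a), there are at most $7(q+2)$ others. Since $\min\{1,x/\ell\}\le\sum_{q\ge0:\,\ell\le2^qx}2^{-q}$, the sum is at most
\[
\sum_{q\ge0}2^{-q}n_q\le\sum_{q\ge0}2^{-q}(7q+16)=46.
\]
For (c), apply (b) with $x=D_j$ at both endpoints of $W_j$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $S$ is $K$-sparse and $a_j\le\ell_{ij}$ for all $j\in S$, then $\opt_i(S)\ge|S|/(K+1)$.
\end{lemma}
\begin{proof}
Scan $S$ in increasing order. Keep $u$ if the previously kept jobs whose windows meet $W_u$ have total window length at most $a_u$. Schedule the kept jobs with priority to the smaller in the order $\prec$. By induction every kept job $u$ is delayed by at most $a_u\le\ell_{iu}$, so it finishes on time.

If $u$ is not kept, then the sum of $\min\{1,D_j/a_u\}$ over the kept jobs $j\prec u$ whose windows meet $W_u$ is at least $1$. Summing over such $u$ shows that their number is at most $\sum_{j\text{ kept}}\cng(S,j)$. This is at most $K$ times the number of kept jobs.
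\end{proof}

\begin{lemma}\label{lem:random}
Let $S$ be $Kn$-sparse. Suppose that each $j\in S$ is sent, independently, to a uniformly random machine from a set $F_j$ of $n$ machines. Then the set that machine $i$ receives contains a $2K$-sparse subset $P_i$ such that $\E\sum_i|P_i|\ge|S|/2$. If moreover $a_j\le\ell_{ij}$ for all $j\in S$ and $i\in F_j$, then $\E\sum_i\opt_i(P_i)\ge|S|/(4K+2)$.
\end{lemma}
\begin{proof}
Condition on $j$ being sent to $i$. Any other job of $S$ is sent there with probability at most $1/n$, so the expected congestion at $j$ of the jobs sent to $i$ is at most $K$. By Markov's inequality it is at most $2K$ with probability at least $1/2$. Let $P_i$ consist of the jobs on $i$ for which this happens. The last statement follows from Lemma~\ref{lem:sufficient}.
\end{proof}

\section{Related Machines}

\begin{theorem}\label{thm:related}
There is a randomized $O(1)$-competitive algorithm for related machines.
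\end{theorem}

We first give the machines a regular structure. Let $s_1\ge\dots\ge s_m$ and $H=\lfloor\log_2m\rfloor$. For $h=0,\dots,H$ create a \emph{tier} of $2^h$ virtual machines of speed $t_h=s_{2^h}$. The real machines with index in $[2^h,2^{h+1})$ have speed at most $t_h$, so the optimum on the virtual machines is at least the real optimum.

Conversely, assign tier $0$ to machine $1$, and assign tier $h\ge1$ two-to-one to the machines $2^{h-1}+1,\dots,2^h$. Each real machine is at least as fast as the virtual machines assigned to it. If it imitates one of them, chosen at random, we lose a factor of at most $2$. From now on we therefore work with the virtual machines only, and $O$ refers to them.

Job $j$ needs speed at least $\sigma_j=p_j/D_j$. Discard it if $\sigma_j>t_0$, and otherwise let $h(j)$ be the largest $h$ with $t_h\ge\sigma_j$. For $h<H$ let $\varepsilon_h=1-t_{h+1}/t_h\in[0,1)$. The allowance of $j$ on a tier $h\le h(j)$ is
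\[
a^h_j=\begin{cases}\varepsilon_hD_j&\text{if }h<h(j),\\ (1-\sigma_j/t_h)D_j&\text{if }h=h(j).\end{cases}
\]
It does not exceed the true laxity $(1-\sigma_j/t_h)D_j$, because $\sigma_j\le t_{h+1}$ in the first case. Thus each job has one tier on which its allowance is arbitrary. On every faster tier its allowance is a fraction of the window that depends on the tier alone. We use one dispatcher for each case.

\medskip\noindent\textsc{The Slowest Tier Dispatcher}: Send $j$ to a uniformly random machine of tier $h(j)$.

\medskip
For a tier $h<H$ with $\varepsilon_h>0$, let $\beta=\lceil1/\varepsilon_h\rceil$. Then $\beta\ge2$ and $1\le\varepsilon_h\beta<2$. On this tier, the \emph{block} of job $j$ is $b=\lfloor\log_\beta D_j\rfloor$, and its \emph{label} is the pair $(b,\lfloor r_j/\beta^{b+1}\rfloor)$.

\medskip\noindent\textsc{The Label Dispatcher}: Among the machines in tiers $h<h(j)$ with $\varepsilon_h>0$, send $j$ to any one that has not yet received a job with the same label. If there is none, reject $j$.

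\medskip
Let $V_1$ and $V_2$ be the values of these two dispatchers. We will show that $|O|=O(V_1+V_2)$. The first step moves the jobs of $O$ to tiers on which their allowances are not too small. This is affordable because slower tiers have more machines.

\begin{lemma}\label{lem:move}
The set $O$ has a partition $O^0,\dots,O^H$ such that $O^h$ is $(1104\cdot2^h)$-sparse for the allowances $a^h_j$. Every $j\in O^h$ satisfies either $h(j)=h$, or $h(j)>h$ and $\varepsilon_h>0$.
\end{lemma}
\begin{proof}
Let $j\in O_i$, where $i$ is in tier $g\le h(j)$. We have
\[
\frac{\sigma_j}{t_g}=\frac{\sigma_j}{t_{h(j)}}\prod_{h=g}^{h(j)-1}\frac{t_{h+1}}{t_h}.
\]
Since $1-\prod z_q\le\sum(1-z_q)$ for $z_q\in[0,1]$, it follows that $\ell_{ij}\le\sum_{h=g}^{h(j)}a^h_j$. As $\sum_{q\ge0}\frac14(\frac34)^q=1$, some $h\in[g,h(j)]$ satisfies
\begin{equation}\label{eq:move}
a^h_j\ge\tfrac14\left(\tfrac34\right)^{h-g}\ell_{ij}.
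\end{equation}
Put $j$ into $O^h$ for such an $h$, choosing $h=h(j)$ if $\ell_{ij}=0$. Then $h<h(j)$ implies $a^h_j>0$, and so $\varepsilon_h>0$.

By (\ref{eq:move}) and Lemma~\ref{lem:necessary}(c), the jobs that come from one machine of tier $g$ contribute at most $92\cdot4\cdot(4/3)^{h-g}$ to the congestion of $O^h$ at any job. The total is at most
\[
\sum_{g\le h}2^g\cdot368\left(\tfrac43\right)^{h-g}\le368\cdot2^h\sum_{q\ge0}\left(\tfrac23\right)^q=1104\cdot2^h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:label}
The \textsc{Label Dispatcher} accepts at most $13V_2$ jobs.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sufficient} it suffices to show that the set $S_i$ sent to a machine $i$ of tier $h$ is $12$-sparse for the allowances $\varepsilon_hD_j$. Let $j\in S_i$ be in block $b$. Consider the jobs $u\succ j$ of $S_i$ that are in block $b+q$, for $q\ge0$, and whose windows meet $W_j$. They satisfy $|r_u-r_j|<\beta^{b+q+1}$ and have distinct labels, so there are at most three. Each has $D_j/(\varepsilon_hD_u)\le\beta^{2-q}$. Hence $\cng(S_i,j)\le3\sum_{q\ge0}\min\{1,\beta^{2-q}\}\le12$.
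\end{proof}

A sparse set may contain many jobs with the same label. The next lemma shows that, summed over all blocks, this excess is paid for by a single family of disjoint windows. Let $\alpha(Q)$ be the largest number of jobs of $Q$ with pairwise disjoint windows.

\begin{lemma}\label{lem:count}
Fix a tier $h<H$ with $\varepsilon_h>0$. Let $Q$ be $K$-sparse for the allowances $\varepsilon_hD_j$, and let $\lambda(Q)$ be the number of distinct labels in $Q$. Then
\[
|Q|\le(4K+2)\bigl(2\lambda(Q)+\alpha(Q)\bigr).
\]
\end{lemma}
\begin{proof}
As for any finite family of closed intervals, there is a set $Z$ of $\alpha(Q)$ points that meets every window of $Q$. Choose $z_j\in Z\cap W_j$ for each $j\in Q$. Let $Q_b$ be the set of jobs of $Q$ in block $b$, and let $Z_b=\{z_j:j\in Q_b\}$. A \emph{$b$-cell} is an interval $[c\beta^b,(c+1)\beta^b)$ with $c$ an integer. Let $N_b(Y)$ be the number of $b$-cells that meet a set $Y$.

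For $j,u\in Q_b$ we have $D_j/(\varepsilon_hD_u)>1/(\varepsilon_h\beta)>1/2$. So at most $2K+1$ windows of $Q_b$ contain any given point, for otherwise the congestion at the smallest of them would exceed $K$. The window of $j\in Q_b$ has length at least $\beta^b$, so it contains an endpoint of the $b$-cell of $z_j$. Therefore
\begin{equation}\label{eq:c1}
|Q_b|\le(4K+2)\,N_b(Z_b).
\end{equation}
The point $z_j$ lies in the $(b+1)$-cell of $r_j$ or in the next one, so
\begin{equation}\label{eq:c2}
N_{b+1}(Z_b)\le2\lambda(Q_b).
\end{equation}
Finally, $N_b(Y)-N_{b+1}(Y)$ is a sum over the $(b+1)$-cells that meet $Y$. Each of them contributes the number of its $b$-cells that meet $Y$, minus one. This quantity is nonnegative and can only grow with $Y$. Hence
\begin{equation}\label{eq:c3}
N_b(Z_b)-N_{b+1}(Z_b)\le N_b(Z)-N_{b+1}(Z).
\end{equation}
Summed over $b$, the right-hand sides of (\ref{eq:c3}) telescope to at most $|Z|=\alpha(Q)$. Together with (\ref{eq:c1}) and (\ref{eq:c2}), this proves the lemma.
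\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:related}]
Split each $O^h$ into $A^h=\{j\in O^h:h(j)=h\}$ and $B^h=O^h\setminus A^h$. Lemma~\ref{lem:random}, applied to each tier with $n=2^h$ and $K=1104$, gives $\sum_h|A^h|\le4418\,V_1$.

Now apply the first part of Lemma~\ref{lem:random} to $B^h$ and the machines of tier $h$, and fix an outcome that is at least as good as the expectation. We obtain disjoint sets $P_i$, one for each machine, with $\sum_i|P_i|\ge\frac12\sum_h|B^h|$. If $i$ is in tier $h$, then $P_i\subseteq B^h$, and $P_i$ is $2208$-sparse for the allowances $\varepsilon_hD_j$.

Let $Q_i\subseteq P_i$ consist of the jobs that the \textsc{Label Dispatcher} rejects, and let $S_i$ be the set that it sends to $i$. A job of $Q_i$ could have been sent to $i$ unless its label already occurred in $S_i$. So $\lambda(Q_i)\le|S_i|$, and Lemmas~\ref{lem:label} and~\ref{lem:count} give
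\[
\sum_i|P_i|\le\sum_i|S_i|+\sum_i|Q_i|=O\Bigl(V_2+\sum_i\alpha(Q_i)\Bigr).
\]

To bound the last sum, choose in each $Q_i$ a family of $\alpha(Q_i)$ jobs with disjoint windows, and give all chosen jobs allowance $0$. One family contributes at most $2$ to the congestion at any job, one for each endpoint of that job's window. The chosen jobs with $h(j)=h$ come from machines in tiers before $h$, and there are fewer than $2^h$ such machines. These jobs therefore form a $(2\cdot2^h)$-sparse set. Lemma~\ref{lem:random} with $K=2$ yields $\sum_i\alpha(Q_i)\le10\,V_1$.

Thus $|O|=O(V_1+V_2)$. Choose between the two dispatchers by a fair coin and apply Lemma~\ref{lem:reduce}.
\end{proof}

\section{Unrelated Machines, upper bound}

Let $n=\lceil\sqrt m\,\rceil$. For a job $j$, let $F_j$ be a set of $n$ machines with the smallest values of $p_{ij}$.

\medskip\noindent\textsc{The Shortlist Dispatcher}: Send $j$ to a uniformly random machine of $F_j$.

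\begin{theorem}\label{thm:upper}
There is a randomized $O(\sqrt m)$-competitive algorithm for unrelated machines.
\end{theorem}
\begin{proof}
Let $V$ be the value of this dispatcher. Split $O_i$ into $O_i'=\{j\in O_i:i\in F_j\}$ and $O_i''=O_i\setminus O_i'$. Each job of $O_i'$ is sent to $i$ with probability $1/n$, and every subset of $O_i'$ is feasible on $i$. So $\sum_i|O_i'|\le nV$.

Let $S$ be the union of the $n$ largest sets $O_i''$, so that $|S|\ge\frac nm\sum_i|O_i''|$. Give each $j\in S\cap O_i''$ the allowance $\ell_{ij}$. Since $i\notin F_j$, the laxity of $j$ on every machine of $F_j$ is at least this allowance. By Lemma~\ref{lem:necessary}(c), $S$ is $92n$-sparse, so Lemma~\ref{lem:random} gives $|S|\le370\,V$.

Altogether $|O|\le(n+370\,m/n)V=O(\sqrt m)\,V$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\section{Unrelated Machines, lower bound}

\begin{theorem}\label{thm:lower}
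Every randomized online algorithm for $m\ge4$ unrelated machines has competitive ratio at least $(\lfloor\sqrt m\rfloor-1)/2$. This holds even if all parameters are integers and all jobs have the same deadline.
\end{theorem}

Let $K=\lfloor\sqrt m\rfloor-1$, so that $K^2+K\le m$. Each job will be offered on $K$ machines, with very different laxities. The algorithm uses one of them with probability at most $1/K$, and the adversary tentatively books the job there. Later jobs are made just small enough to fit into the booked laxity, which makes the offers with less laxity useless. The offers with more laxity remain useful, but they will be concentrated on fewer than $K$ machines.

\paragraph{Positions and marks.}
We describe a job by a real \emph{position} $a$ and, for each machine on which it can run, a real \emph{mark} $e>a$. Positions strictly increase along the sequence of jobs, and no mark equals a position.

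All these numbers will come from a finite set $x_1<\dots<x_N$ that is fixed in advance. Let $\varphi(x_s)=4^{N-s}$. A job with position $a$ has deadline $4^N$ and window length $D=\varphi(a)$. On a machine with mark $e$ it has laxity $\varphi(e)\le D/4$. On all other machines its processing time is infinite.

To be completed, a job must be started in the first half of its window, which ends before the next job is released. Now let $j$ have mark $e$ on machine $i$, and let $u$ be a later job with position $a$ that can run on $i$.
\begin{itemize}
\item If $e<a$, then $\ell_{ij}\ge D_u$. So if $j$ runs on $i$ from its release time, it finishes by the time $u$ is released.
\item If $e>a$, then $\ell_{ij}\le D_u/4<p_{iu}$. Since $W_u\subseteq W_j$, the two jobs cannot both be completed on $i$. We say that they \emph{conflict}.
\end{itemize}

\paragraph{Phases.}
The instance consists of $P$ phases. Each phase starts with an open interval $I$ that contains no earlier mark and lies to the right of all earlier positions. For the first phase $I=(0,1)$. The positions of the jobs of the phase are taken from a fixed increasing infinite sequence in the left half of $I$. Their marks lie in the right half. So any two jobs of one phase conflict on every machine on which both can run.

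For each \emph{level} $l=1,\dots,K$ the adversary maintains an open interval $J_l$, an \emph{active} machine $\mu_l$, and a list $B_l$ of \emph{booked} machine--job pairs. At the start of the phase the lists are empty and the active machines are any $K$ distinct machines. The intervals $J_1<\dots<J_K$ are obtained by cutting the right half of $I$ into equal parts. The adversary then repeats the following step.
\begin{enumerate}
\item Release a job $j$ that can run exactly on $\mu_1,\dots,\mu_K$. Its mark on $\mu_l$ is the midpoint of $J_l$.
\item Choose a level $d$ such that the algorithm starts $j$ on $\mu_d$ in the first half of $W_j$ with probability at most $1/K$.
\item Add $(\mu_d,j)$ to $B_d$, and empty the lists $B_{d+1},\dots,B_K$. Replace $\mu_d$ by a machine that is not active and occurs in no list.
\item For $l<d$, replace $J_l$ by its open left half. Cut the open right half of $J_d$ into $K-d+1$ equal open parts, which become the new $J_d<\dots<J_K$.
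\end{enumerate}
The phase ends as soon as the lists contain $K^2$ pairs in total. The final interval $J_K$ becomes the interval $I$ of the next phase.

A level $d$ as in step~2 exists because a job is processed on at most one machine. The choice depends only on probabilities determined by the jobs released so far, and not on the outcome of any random choice. The instance is thus one that an oblivious adversary can construct. Step~3 is possible because $m\ge K^2+K$, and it ensures that the booked and active machines are all distinct.

Each step increases the vector $(|B_1|,\dots,|B_K|)$ lexicographically, and increases its sum by at most one. A phase therefore ends after fewer than $(K^2+1)^K$ steps. All positions and marks are determined by the sequence of chosen levels, and there are finitely many such sequences. This provides the finite set $\{x_1,\dots,x_N\}$ promised above.

\begin{lemma}\label{lem:invariant}
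After every step and for every level $l$, no mark lies in $J_l$. The machine--job pairs of the current phase whose marks lie to the left of $J_l$ include all pairs of $B_1\cup\dots\cup B_l$. Every other such pair is on one of the machines $\mu_1,\dots,\mu_{l-1}$.
\end{lemma}
\begin{proof}
The statement holds at the start of the phase. Consider a step that chooses level $d$. Each new interval lies inside an old one and avoids its midpoint, so it contains no mark.

For $l<d$, the pairs to the left of the new $J_l$ are those to the left of the old $J_l$, together with the new pairs on $\mu_1,\dots,\mu_{l-1}$. These machines and the lists $B_1,\dots,B_l$ have not changed, so the statement is preserved.

For $l\ge d$, the pairs to the left of the new $J_l$ are those to the left of the old $J_d$, the new pairs on $\mu_1,\dots,\mu_{d-1}$, and the newly booked pair. The machines $\mu_1,\dots,\mu_{d-1}$ have not changed, the newly booked pair is in $B_d$, and $B_{d+1},\dots,B_l$ are empty. So the statement is again preserved.
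\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a machine--job pair \emph{short} if its mark lies to the left of the final $J_K$ of its phase. Otherwise call it \emph{long}; its mark then lies to the right of that interval. Recall that the positions of all later phases lie inside that interval.

The $K^2$ pairs that are booked at the end of a phase are on distinct machines, and they are short by Lemma~\ref{lem:invariant}. The adversary runs each of these jobs from its release time, and each finishes before the next phase begins. The optimum is therefore at least $K^2P$.

A job in a long pair conflicts, on that machine, with every later job that can run there. So over the whole instance the algorithm completes at most $m$ jobs in long pairs.

Now consider the short pairs of one phase. Each of the $K^2$ finally booked pairs is completed by the algorithm with probability at most $1/K$. By Lemma~\ref{lem:invariant}, all other short pairs lie on $K-1$ machines, and each machine completes at most one job of the phase.

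The expected gain of the algorithm is thus at most $2KP+m$. Letting $P$ grow gives ratio at least $K/2$.
\end{proof}

\paragraph{Discussion.}
The adversary above never preempts, and the bound is unaffected by an additive constant in the definition of competitiveness. The processing times, however, are enormous. The next section shows that some rapid growth is necessary.

\section{Bounded Processing Times}

In this section all finite processing times lie in $[1,k]$, and $k$ is known to the algorithm. A job that belongs to a snug pair has $1\le D_j<2k$.

Let $B=\max\{2,\lceil(\log_2k)^{1/4}\rceil\}$. The \emph{class} of such a job is $c=\lfloor\log_BD_j\rfloor$, and there are $N=\lfloor\log_B2k\rfloor+1=O(\log k/\log\log k)$ classes. With $x=B^c$, the \emph{type} of a snug pair $(i,j)$ of class $c$ is
\[
\bigl(\lfloor r_j/x\rfloor,\ \lfloor d_j/x\rfloor,\ \lfloor\ell_{ij}/x\rfloor\bigr).
\]

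\noindent\textsc{The Type Dispatcher}: Initially, each machine chooses a class uniformly and independently. A new job $j$ is offered to the machines $1,2,\dots,m$ in turn, until one accepts it. Machine $i$ accepts if $(i,j)$ is snug, $j$ is in the class of $i$, and $i$ has not yet accepted a job of the same type.

\begin{theorem}\label{thm:kupper}
For processing times in $[1,k]$ there is a randomized $O(\log k/\log\log k)$-competitive algorithm on any number of unrelated machines.
\end{theorem}
\begin{proof}
Fix the random choices. Consider a machine $i$ with class $c$, let $x=B^c$, and let $S_i$ be the set of jobs it accepts. We bound $\opt_i(S_i)$ from below in two ways.

First, the jobs of $S_i$ whose windows contain a given point have at most $(B+1)^2B\le4B^3$ different types, so there are at most $4B^3$ of them. Hence $S_i$ splits into $4B^3$ families with disjoint windows, and
\begin{equation}\label{eq:k1}
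|S_i|\le4B^3\,\opt_i(S_i).
\end{equation}

Second, let $Q_i$ be the set of jobs of $O_i$ that are in class $c$ and are offered to $i$. We claim that
\begin{equation}\label{eq:k2}
|Q_i|\le C\,\opt_i(S_i),\qquad\text{where }C=14\cdot1657.
\end{equation}
Jobs of $Q_i$ of the same type have a common point in their windows, namely $(\lfloor r_j/x\rfloor+1)x$. Their window lengths are at least $x$ and differ by less than $2x$, so they are within a factor of $3$. By Lemma~\ref{lem:necessary}(a) there are at most $14$ such jobs. Keep one job $u\in Q_i$ of each type that occurs. The set $S_i$ contains a job $u^\circ$ of the same type, possibly $u$ itself. By Lemma~\ref{lem:sufficient}, it suffices to show that the jobs $u^\circ$ form a $1656$-sparse set when the allowances are their laxities on $i$.

Fix one of them, $j^\circ$, and let $y=D_{j^\circ}\ge x$. If $u^\circ$ contributes to the congestion at $j^\circ$, then its window contains an endpoint $t$ of $W_{j^\circ}$. So $W_u$ meets $[t-x,t+x]$. Since $D_u\ge x$, it contains one of the points $t-x$, $t$, $t+x$. Also $D_u\ge\max\{x,y-2x\}\ge y/3$, and
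\[
\min\{1,\,y/\ell_{iu^\circ}\}\le6\min\{1,\,(y/3)/\ell_{iu}\}.
\]
Indeed, if $\ell_{iu}\le2y$ the right-hand side is at least $1$, and otherwise $\ell_{iu^\circ}>\ell_{iu}-x>\ell_{iu}/2$. Apply Lemma~\ref{lem:necessary}(b) with parameter $y/3$ at the six points obtained from the two endpoints. The congestion at $j^\circ$ is at most $6\cdot6\cdot46=1656$, which proves (\ref{eq:k2}).

Now take expectations, and let $V$ be the value of the dispatcher. A job of $O_i$ is either accepted by a machine before $i$ or offered to $i$. By (\ref{eq:k1}), the expected number of jobs of the first kind is at most $4B^3V$. Whether a job is offered to $i$ depends only on the classes chosen by machines $1,\dots,i-1$. So a job of the second kind belongs to $Q_i$ with conditional probability $1/N$. By (\ref{eq:k2}), the expected number of these jobs is at most $NCV$.

Thus $|O|\le(4B^3+NC)V=O(\log k/\log\log k)\,V$, and Lemma~\ref{lem:reduce} applies.
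\end{proof}

\begin{theorem}\label{thm:klower}
For every integer $L\ge2$, every randomized online algorithm for restricted assignment on $m=L^{2L}$ machines has competitive ratio at least $L/3$. This holds even for tight jobs with integer parameters and processing times at most $2L^{2L}$. In particular, the ratio is $\Omega(\log k/\log\log k)$ and $\Omega(\log m/\log\log m)$.
\end{theorem}
\begin{proof}
Let $M=L^2$, $T_0=0$ and $T_h=M(1+T_{h-1})$, so that $T_h\le2M^h$. For a set $U$ of $M^h$ machines we define an instance $\mathcal I(U,t)$ inside the time interval $[t,t+T_h]$. For $h=0$ it is empty.

For $h\ge1$, split $U$ into \emph{teams} of $M$ machines, and let $t_s=t+M+(s-1)T_{h-1}$. There are rounds $s=M,M-1,\dots,1$. Before round $s$, each team has $s$ machines that are not yet \emph{retired}. In round $s$, at time $t+M-s$, release for each team one tight job with deadline $t_s$ that can run exactly on these $s$ machines. A tight job must be started at once, so on one of the $s$ machines the algorithm starts it with probability at most $1/s$. Retire that machine.

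Let $U_s$ be the set of the $M^{h-1}$ machines retired in round $s$. After the last round, append the instances $\mathcal I(U_1,t_1),\dots,\mathcal I(U_M,t_M)$, in this order. The full instance is $\mathcal I(\{1,\dots,m\},0)$. It is constructed in order of time and from probabilities alone.

The adversary runs each job on the machine retired for it. A machine of $U_s$ is then free from time $t_s$ on. By induction every machine completes $L$ jobs, so the optimum is at least $Lm$.

Suppose that the algorithm completes a job of round $s$ on a machine that is retired in a later round $s'<s$. Every later job that can run on this machine belongs either to a round after $s$ or to $\mathcal I(U_{s'},t_{s'})$. In both cases its window lies inside the window of the completed job, so it cannot be completed on this machine. Hence each machine completes at most one job in this way.

Every other completed job runs on the machine retired for it. The expected number of these is at most $\sum_{s=1}^M1/s\le1+2\ln L$ per team, and there are $Lm/M=m/L$ teams in the whole instance. The expected gain of the algorithm is therefore at most $m+(1+2\ln L)\,m/L\le3m$.
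\end{proof}

\section{Conclusion}

The constant randomized ratio for unit weights extends from identical to related machines, but not to restricted assignment or to unrelated machines. For restricted assignment we have determined the ratio as a function of $k$. As a function of $m$ it remains open, between $\Omega(\log m/\log\log m)$ and $O(\sqrt m)$.

We have made no attempt to optimize constants, and we have not treated weights. For weights in a known range $[1,W]$, selecting a random weight class extends each upper bound at the cost of a factor $O(1+\log W)$.

Both lower bounds use the fact that a job stays on the machine where it was started. If the algorithm and the adversary may both migrate jobs, is a constant ratio possible on unrelated machines?

\end{document}
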